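# The observables with an analytic SRB average for Anosov flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We consider real-analytic transitive Anosov flows in any dimension and determine all continuous observables whose SRB average is an analytic function of the vector field. They are exactly those whose analytic wave front set avoids the conormal bundle of the weak unstable foliation. For dissipative three-dimensional families that move this foliation, the average of a typical $C^r$ observable is exactly $C^r$ in the parameter. For the thermostatted geodesic flow, every integrable function of the position has an analytic average at all field strengths, while a typical $C^\infty$ observable has a nowhere analytic one.*

## 1. Introduction

**1.1.** Under the Chaotic Hypothesis [GC], a driven system in a stationary state is modelled by an Anosov flow and its Sinai–Ruelle–Bowen (SRB) measure. Transport coefficients are then Taylor coefficients of SRB averages in the strength of the forcing. One wants to know when the Taylor series represents the average.

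Amaricci, Bonetto and Falco [ABF] proved that it does for small analytic perturbations of the geodesic flow on a surface of constant negative curvature, provided that the observable is analytic. Guedes Bonthonneau and Jézéquel [GJ] extended this to all analytic Anosov flows with a unique SRB measure, again for analytic observables. This hypothesis excludes quantities as simple as the probability of finding the particle in a given region. For observables of that kind, the response results known to us give Hölder continuity or differentiability [BKLu], [Por].

Here we replace the hypothesis by a necessary and sufficient one: the observable must be microlocally analytic in the directions conormal to the weak unstable leaves. The main difficulty is necessity, since the unperturbed SRB measure may itself have an analytic density. We prove it by showing that analytic perturbations produce a linear response at every large frequency in each of these directions.

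Section 2 describes the systems and states the results. Sections 3–6 contain the proofs. Section 7 compares the results with earlier work, and the Appendix supplies two estimates.

## 2. Model and main results

**2.1.** *The flows.* "Analytic" always means real-analytic. Let $M$ be a closed connected analytic manifold of dimension $n$. Let $X$ be an analytic vector field generating a transitive Anosov flow $\varphi_t$. Thus $TM=\mathbb RX\oplus E^s\oplus E^u$, with exponential contraction on $E^s$ and expansion on $E^u$. The splitting is Hölder continuous and depends continuously on $X$. Put $E^{cu}=\mathbb RX\oplus E^u$, write vector fields as $Y=Y^s+Y^{cu}$, and define
$$N_X=\{(x,\xi)\in T^*M:\ \xi\ne0,\ \xi|_{E^{cu}(x)}=0\}.$$
The SRB measure $\mu_X$ is ergodic and has full support [BR]. Vector fields close to $X$ are again transitive Anosov.

An *analytic family* is a family $X_a$ of such fields, jointly analytic in $(a,x)$, with $a$ in an open set $A\subset\mathbb R^p$. We write $\mu_a$ and $N_a$ for the corresponding objects. The analytic wave front set of a distribution $u$ is denoted by $WF_\omega(u)$. It is empty exactly when $u$ is analytic.

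**2.2.** *Singularities.* Given an analytic family, consider the measure $\boldsymbol\mu=d\mu_a(x)\,da$ on $A\times M$, and let $(\tau,\xi)$ be dual to $(a,x)$. Using the flow and the splitting of $X_a$, set
$$v_j(a,x)=\int_0^\infty D\varphi_t\,(\partial_{a_j}X_a)^s(\varphi_{-t}x)\,dt\in E^s(x).\tag{2.1}$$
This is continuous in $(a,x)$.

**Theorem 1. Singularities of the SRB measure.** *Every $(a,x;\tau,\xi)\in WF_\omega(\boldsymbol\mu)$ satisfies $(x,\xi)\in N_a$ and $\tau_j=-\xi(v_j(a,x))$ for $j=1,\dots,p$.*

**2.3.** *Finite regularity.* For a one-parameter analytic family $X_\varepsilon$, $\varepsilon\in I$, put $R_O(\varepsilon)=\mu_\varepsilon(O)$.

**Theorem 2. Exact regularity of the response.** *Let $r>0$ be a non-integer.*

*(a) If $O\in C^r(M)$, then $R_O$ is locally $C^r$.*

*(b) Assume that $\dim E^s=1$. Assume also that, for a dense set of $\varepsilon$, the measure $\mu_\varepsilon$ is singular with respect to volume and $(\partial_\varepsilon X_\varepsilon)^s\not\equiv0$. Then, for a residual set of $O\in C^r(M)$, there is no interval on which $R_O$ is $C^{r'}$ with $r'>r$. For a residual set of $O\in C^\infty(M)$, the function $R_O$ is smooth and nowhere analytic.*

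Both assumptions on the family are needed. If all the flows preserve a fixed volume, $R_O$ is constant. For the time changes $X/(1+\varepsilon f)$, it is rational.

**2.4.** *Analyticity.* The following is the main result.

**Theorem 3. Observables with an analytic SRB average.** *Let $X$ generate an analytic transitive Anosov flow on $M$, and let $O$ be a continuous function. The following are equivalent.*

*(i) For every analytic family with $X_0=X$, in any finite number of parameters, $a\mapsto\mu_a(O)$ is analytic near $a=0$.*

*(ii) $WF_\omega(O)\cap N_X=\emptyset$.*

There is no restriction on the dimension, on dissipation or on mixing.

**2.5.** *Remarks.* The implication (ii)⇒(i) also holds for distributions $O$, with $\mu_a(O)$ defined by the product of distributions. It therefore covers Heaviside and Dirac observables on closed analytic hypersurfaces that are nowhere tangent to $E^{cu}$.

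On the other hand, let $n=3$ and let $O\ne0$ be supported in a small foliation box of the weak unstable foliation. The last plaque meeting the support has a conormal in $WF_\omega(O)$, by [H, Theorem 8.5.6]. So (i) fails for every such bump function, even if $X$ preserves volume.

**2.6.** *The thermostatted geodesic flow.* Let $\Sigma$ be a closed oriented analytic surface of negative curvature, and let $E\not\equiv0$ be an analytic divergence-free vector field on it. The Gaussian thermostat on the unit tangent bundle $M=S\Sigma$ is generated by
$$X_\varepsilon=X_0+\varepsilon\langle E(z),iv\rangle V,\qquad(z,v)\in S\Sigma.\tag{2.2}$$
Here $X_0$ is the geodesic field, $iv$ is $v$ rotated by $\pi/2$, and $V$ generates the rotation of the fibres. This flow is transitive Anosov for every real $\varepsilon$ [W, Theorem 4.4].

Constant curvature and harmonic $E$ give the model of [BGM]. The model of [ABF] also contains a potential of strength $\varepsilon$. For small $\varepsilon$, normalizing the momentum identifies its energy surface with $S\Sigma$. It then becomes an analytic family through a constant multiple of $X_0$.

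**Corollary.** *(a) Consider (2.2) for $\varepsilon\in\mathbb R$, or the model of [ABF] for small $\varepsilon$. For every analytic $f(\varepsilon,z,v)$, the projection of $f\mu_\varepsilon$ to $\Sigma$ has a density that is jointly analytic in $(\varepsilon,z)$. Hence $\mu_\varepsilon(gf)$ is analytic in $\varepsilon$ for every integrable Borel function $g(z)$.*

*(b) The conclusions of Theorem 2(b) hold for (2.2), with $I=\mathbb R$.*

**2.7.** *Notation and known results.* Embed $M$ analytically in a ball $\{|x|<L\}\subset\mathbb R^m$, and let $\pi$ be the nearest-point projection onto $M$. Let $Z_1,\dots,Z_m$ be the tangential parts of the coordinate vector fields. Let $\mathcal A$ be the Banach space of bounded holomorphic functions on $\{|z|<L\}\subset\mathbb C^m$. An element $(f_j)\in\mathcal A^m$ defines a complex vector field $Y=\sum f_jZ_j$, and $\|Y\|$ denotes the norm of $(f_j)$.

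**(K1) Wave front sets.** In an analytic chart, with a smooth cutoff $\kappa$ equal to 1 near $x_0$, put
$$\mathcal T_\lambda u(x,\xi)=u\big(\kappa(z)e^{-i\lambda\xi\cdot z-\lambda|z-x|^2/2}\big).$$
For $\xi_0\neq0$, we have $(x_0,\xi_0)\notin WF_\omega(u)$ if and only if $|\mathcal T_\lambda u|\le Ce^{-c\lambda}$ on a neighbourhood of $(x_0,\xi_0)$, for some $C,c>0$ and all $\lambda\ge1$ [Sj].

We also use these rules [H, §§8.5–8.6].

- For an analytic submersion $\Psi$, one has $WF_\omega(\Psi^*u)=\Psi^*WF_\omega(u)$.
- If $\Psi$ is also proper, every covector in $WF_\omega(\Psi_*u)$ pulls back to a covector in $WF_\omega(u)$ at some point of the fibre.
- If $WF_\omega(u)\cap-WF_\omega(u')=\emptyset$, then $uu'$ is defined. Its wave front set lies in the fibrewise sum of the two sets, each with the zero section added.
- If $u$ solves a homogeneous linear differential equation with analytic coefficients, the principal symbol vanishes on $WF_\omega(u)$.

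**(K2) Analytic observables.** *For an analytic family and an analytic function $f$, the function $a\mapsto\mu_a(f)$ is analytic.*

For one parameter this is [GJ, Theorem 2]. For several parameters the function is $C^\infty$ ([Co]; see also [Ru2, §§11–12]), and a $C^\infty$ function that is analytic on every line segment is analytic [Bo], [Si]. In particular $a\mapsto\mu_a$ is weakly continuous.

**(K3) Linear response.** Write $\mu=\mu_X$. For smooth $Y$ and $w$, put $u_Y(w)=\frac d{ds}\mu_{X+sY}(w)|_{s=0}$, extended by linearity to complex $Y$. By [Ru2, Theorem B and §7],
$$u_Y(w)=\int_0^\infty\mu\big(Y^s(w\circ\varphi_t)\big)\,dt-\Gamma(g_Y,w),\tag{2.3}$$
where
$$\Gamma(g,w)=\lim_{\eta\downarrow0}\int_0^\infty e^{-\eta t}\mu(g\cdot w\circ\varphi_t)\,dt.$$
The function $g_Y$ is the divergence of $Y^{cu}$ along the weak unstable leaves, relative to the conditional measures of $\mu$. It is Hölder continuous and has zero mean.

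The limit $\Gamma(g,w)$ exists for all Hölder $g,w$ with $\mu(g)=0$ ([Pol], [Ru1]; see [Ru2, §5]). The uniform boundedness principle therefore gives, for every $\alpha\in(0,1)$,
$$|\Gamma(g,w)|\le C_\alpha\|g\|_{C^\alpha}\|w\|_{C^\alpha}.\tag{2.4}$$
Fix a common Hölder exponent $\theta\in(0,1)$ for the splitting and for $g_{Z_1},\dots,g_{Z_m}$. For $Y=\sum f_jZ_j$, the Leibniz rule and (2.3)–(2.4) give
$$g_Y=\sum_j\big(f_jg_{Z_j}+Z_j^{cu}f_j\big),\qquad|u_Y(w)|\le C\max_j\|f_j\|_{C^2}\|w\|_{C^1}.\tag{2.5}$$

## 3. Proof of Theorem 1

**3.1.** *Covectors with $\xi=0$.* The next lemma will be used again in Section 5.

**Lemma 1.** *Let $\Phi$ be a distribution on $A\times M$, and let $a_0\in A$. Suppose that for each $f\in\mathcal A$ the distribution $\Phi_f:h\mapsto\Phi(h\otimes f)$ is analytic near $a_0$. Then $WF_\omega(\Phi)$ contains no point $(a_0,x_0;\tau_0,0)$.*

**Proof.** Take $a_0=0$. Consider the set of $f$ for which $\Phi_f$ agrees, on the real ball $|a|<1/k$, with a function holomorphic and bounded by $k$ on the complex ball. These sets are closed by Montel's theorem. They are convex and symmetric, and they cover $\mathcal A$. By Baire's theorem, there is a single $\rho>0$ such that every $\Phi_f$ extends holomorphically to $|a|<\rho$ with bound $C\|f\|$.

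Fix $\tau_0\ne0$. In the integral defining $\mathcal T_\lambda\Phi_f$, shift the contour slightly in the direction $-i\tau_0$ near the origin. Away from the origin the Gaussian is exponentially small. This gives
$$|\mathcal T_\lambda\Phi_f(a,\tau)|\le C\|f\|e^{-c_1\lambda}$$
near $(0,\tau_0)$, with $c_1>0$ independent of $f$.

Now take $f(z)=\exp\big(-i\lambda\xi\cdot z-\lambda b\sum_j(z_j-x_j)^2/2\big)$, with $x,\xi\in\mathbb R^m$. Its norm is at most $\exp(\lambda(L|\xi|+bL^2/2))$. For $b>0$ and $|\xi|$ small, this is at most $e^{c_1\lambda/2}$. Apply (K1) in the coordinates $(a,\sqrt b\,z)$. It shows that $(0,x_0;\tau_0,0)$ is not in the wave front set of $\Phi$, regarded as a distribution on $A\times\mathbb R^m$.

In analytic coordinates straightening $M$, that distribution is $\Phi\otimes\delta$. Its transform at zero normal position and frequency equals the transform of $\Phi$. The lemma follows from (K1). ∎

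By (K2) and Lemma 1, $WF_\omega(\boldsymbol\mu)$ contains no covector with $\xi=0$.

**3.2.** *Covectors that do not annihilate $E^{cu}$.* Invariance gives $\operatorname{div}_x(X_a\boldsymbol\mu)=0$. Hence $\xi(X_a)=0$ on $WF_\omega(\boldsymbol\mu)$.

Suppose next that $\xi_0$ does not annihilate $E^u_{a_0}(x_0)$. Take analytic coordinates $z=(y,y')$ centred at $x_0$, in which this space is $\{y'=0\}$. We use a classical fact, whose proof is recalled in A1.1.

*For small $\rho$ and $a$ near $a_0$, the strong unstable plaques through the points $(0,y')$, $|y'|<\rho$, are disjoint graphs $\{(y,\gamma(y)):|y|<\rho\}$. They cover the ball $|z|<\rho/2$. The maps $\gamma$, and the conditional probability densities of $\mu_a$ on the plaques, extend holomorphically to $|y|<2\rho$. The extensions are bounded uniformly in the plaque and in $a$.*

Choose a unit vector $e$ with $\xi_0\cdot(e,0)>0$. For $\rho$ small and $(a,\xi)$ near $(a_0,\xi_0)$, continuity of $E^u$ gives
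$$\xi\cdot(e,D\gamma(y)e)\ge2c_0>0$$
at all real points of these plaques. Let $|x|<\rho/4$, and let $\kappa=1$ on the plaques. The part of $\mu_a$ outside the plaques contributes $O(e^{-\lambda\rho^2/32})$ to $\mathcal T_\lambda\mu_a(x,\xi)$.

On each plaque, move the contour to $y-is\,\omega(y)e$. Here $0\le\omega\le1$ is smooth, supported in $|y|<\rho$, and equal to 1 on $|y|\le\rho/2$. Let $y_x$ be the first component of $x$. On the new contour,
$$\operatorname{Re}\Big(-i\xi\cdot z-\tfrac12\sum_j(z_j-x_j)^2\Big)\le-2c_0s\omega+Cs^2\omega^2-\tfrac12|y-y_x|^2.$$
For a small fixed $s>0$, the right side is at most $-\min(c_0s,\rho^2/32)$. Integrating over the plaques gives $|\mathcal T_\lambda\mu_a(x,\xi)|\le Ce^{-c\lambda}$, uniformly for $(a,x,\xi)$ near $(a_0,x_0,\xi_0)$.

Integration in $a$ gives the same bound for $\mathcal T_\lambda\boldsymbol\mu$, for every $\tau$. Together with 3.1, this proves that $(x,\xi)\in N_a$ on $WF_\omega(\boldsymbol\mu)$.

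**3.3.** *The value of $\tau$.* The analytic flow $(a,x)\mapsto(a,\varphi_t^ax)$ preserves $\boldsymbol\mu$, and hence its wave front set. It pulls $(a,x;\tau,\xi)$ back to the covector at $(a,\varphi_{-t}x)$ with components
$$\tau_j+\xi\Big(\int_0^tD\varphi_s\,\partial_{a_j}X_a(\varphi_{-s}x)\,ds\Big),\qquad\xi\circ D\varphi_t.$$
Since $\xi$ annihilates $E^{cu}$, these tend to $\tau_j+\xi(v_j)$ and $0$ as $t\to\infty$. Pass to a subsequence along which the base points converge. The wave front set is closed away from the zero section and contains no covector with $\xi=0$. Therefore $\tau_j+\xi(v_j)=0$ for all $j$. ∎

## 4. Proof of Theorem 2

**4.1.** *Dyadic decomposition.* Let $\beta(\varepsilon)$ be a smooth cutoff, and let $\chi(x)$ be a smooth cutoff supported in a chart. Regard $u=\beta\chi\boldsymbol\mu$ as a measure on $\mathbb R\times\mathbb R^n$. Its Fourier transform decays rapidly in every closed cone that contains no frequency of $WF_\omega(u)$ [H, Proposition 8.1.3].

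Let $\Delta_j$, $j\ge0$, be the Littlewood–Paley projections in $\varepsilon$. Their multipliers are supported in $|\tau|\le2^{j+1}$, and also in $|\tau|\ge2^{j-1}$ if $j\ge1$. Let $Q_k$ be a smooth even Fourier multiplier in $x$, equal to 1 for $|\xi|\le2^k$ and to 0 for $|\xi|\ge2^{k+1}$, obtained by dilation from $Q_0$. For non-integer $r$, the $C^r$ norm of $h(\varepsilon)$ is equivalent to $\sup_j2^{jr}\|\Delta_jh\|_\infty$.

**4.2.** *Proof of (a).* By a partition of unity, it suffices to treat $\langle u(\varepsilon,\cdot),O\rangle$ with $O\in C_c^r(\mathbb R^n)$. Theorem 1 gives $|\tau|\le C|\xi|$ on $WF_\omega(u)$. So, for a large fixed $l$, the function $\Delta_j\langle u,Q_{j-l}O\rangle$ is uniformly $O(2^{-jk})$ for every $k$. Since the $\mu_\varepsilon$ are probability measures,
$$\|\Delta_j\langle u,(1-Q_{j-l})O\rangle\|_\infty\le C\|(1-Q_{j-l})O\|_\infty\le C2^{-jr}.$$
This proves (a).

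**4.3.** *Proof of (b).* We show that there is no compact interval $J$ with non-empty interior, and no pair of non-integers $r'>r>0$, such that
$$\|R_O\|_{C^{r'}(J)}\le C\|O\|_{C^r}\qquad\text{for all }O\in C^\infty(M).\tag{4.1}$$

Assume (4.1). Choose $\varepsilon_0$ in the interior of $J$ with $\mu_{\varepsilon_0}$ singular and $Y^s\not\equiv0$, where $Y=\partial_\varepsilon X_\varepsilon|_{\varepsilon_0}$. By (2.1), the field $v=v_1(\varepsilon_0,\cdot)$ satisfies
$$v(\varphi_tx)=D\varphi_tv(x)+\int_0^tD\varphi_{t-s}Y^s(\varphi_sx)\,ds.$$
Thus $v\equiv0$ would force $Y^s\equiv0$, and so $v(x_0)\ne0$ for some $x_0$.

Take $\beta$ and $\chi$ with small supports, equal to 1 near $\varepsilon_0$ and $x_0$. Because $\dim E^s=1$, Theorem 1 gives $|\tau|\ge c|\xi|$ on $WF_\omega(u)$. For large fixed $l$, it follows that
$$u-\sum_{j\ge0}\Delta_jQ_{j+l}u$$
is a smooth function, since the multiplier defining it is bounded and supported in $|\tau|\le2^{1-l}|\xi|$.

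For a test function $g(x)$, we have $\|\chi Q_{j+l}g\|_{C^r}\le C2^{jr}\|g\|_\infty$. Hence (4.1) gives
$$|\langle\Delta_jQ_{j+l}u(\varepsilon,\cdot),g\rangle|=|\Delta_j(\beta R_{\chi Q_{j+l}g})(\varepsilon)|\le C2^{-j(r'-r)}\|g\|_\infty.$$
The series therefore converges in $L^1(dx)$, uniformly in $\varepsilon$. All terms are weakly continuous in $\varepsilon$, so $\chi\mu_{\varepsilon_0}$ is absolutely continuous. This measure is also non-zero and singular, a contradiction.

Now consider the sets $\{O\in C^r:\|R_O\|_{C^{r'}(J)}\le k\}$. They are closed, convex and symmetric. If one had an interior point, (4.1) would hold. So they are nowhere dense, and a countable union over $J,r',k$ proves the first assertion.

In $C^\infty(M)$, use instead the sets of $O$ for which $R_O$ extends holomorphically, with bound $k$, to the disc of radius $1/k$ about a given rational point. If one had an interior point, Cauchy's estimates would give (4.1) for some $r$ and every $r'$. So a residual set of smooth observables has nowhere analytic response. The response is smooth by (a). ∎

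## 5. Proof of Theorem 3

**5.1.** *Sufficiency.* Assume (ii). By compactness, $WF_\omega(O)\cap N_a=\emptyset$ for small $a$. The set $N_a$ is symmetric under $\xi\mapsto-\xi$. By Theorem 1 and (K1), the product $O\boldsymbol\mu$ is defined, and its wave front set contains no covector with $\xi=0$. Its push-forward to $A$ is therefore analytic.

To identify the push-forward, mollify $O$ in charts. The mollifications converge in the topology in which the product is sequentially continuous [H, §8.2]. For continuous $O$ they also converge uniformly. So the push-forward is the function $a\mapsto\mu_a(O)$, and (i) follows. The same argument applies to distributions, as stated in 2.5.

**5.2.** *Necessity: reduction to the linear response.* Assume (i), and suppose that $(x_0,\xi_0)\in WF_\omega(O)\cap N_X$.

For small $a\in\mathbb R^m$, the map $\psi_a(x)=\pi(x+a)$ is an analytic diffeomorphism of $M$. Given a real analytic function $f$ and a real analytic vector field $Y$, consider the family
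$$X_{q,s,a}=(\psi_a)_*\frac{X+sY}{1+qf}.$$
Write $\mu_s=\mu_{X+sY}$. The SRB average of $O$ for this family is
$$H(q,s,a)=\frac{\mu_s\big((1+qf)\,O\circ\psi_a\big)}{1+q\mu_s(f)}.$$
It is analytic near the origin by (i), and $\mu_s(f)$ is analytic by (K2). Hence so is
$$G(s,a):=\mu_s(f\cdot O\circ\psi_a)=\partial_qH(0,s,a)+\mu_s(f)H(0,s,a).$$

For a test function $h(a)$ with small support, $O_h=\int h(a)\,O\circ\psi_a\,da$ is smooth on $M$. Consequently
$$\int h(a)\,\partial_sG(0,a)\,da=u_Y(fO_h).$$
Let $\Psi(a,x)=(x,\psi_a(x))$, which is an analytic submersion onto a neighbourhood of the diagonal. Put $\Phi=\Psi^*(u_Y\otimes O)$. Then $u_Y(fO_h)=\Phi(h\otimes f)$. So $\Phi$ satisfies the hypothesis of Lemma 1 at $a=0$. By linearity, this holds for every $Y\in\mathcal A^m$.

The covector $(x_0,x_0;-\xi_0,\xi_0)$ pulls back under $\Psi$ to $(0,x_0;\xi_0\circ d\pi,0)$. Lemma 1 gives
$$(x_0,x_0;-\xi_0,\xi_0)\notin WF_\omega(u_Y\otimes O)\qquad\text{for every }Y\in\mathcal A^m.\tag{5.1}$$

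Fix an analytic flow-box chart $z=(z^1,z')$ at $x_0$, with $X=\partial_{z^1}$, and a cutoff $\kappa$. The transform of a tensor product is the product of the transforms. By (5.1), each $Y$ satisfies, for some integer $k$,
$$|\mathcal T_\lambda u_Y(x,-\xi)|\,|\mathcal T_\lambda O(y,\eta)|\le ke^{-\lambda/k}$$
for all $\lambda\ge1$ and all $(x,\xi),(y,\eta)$ within $1/k$ of $(x_0,\xi_0)$. For fixed $k$, this defines a closed convex symmetric subset of $\mathcal A^m$. By Baire's theorem, there is $c>0$ such that the product is at most $C\|Y\|e^{-2c\lambda}$ for every $Y$, whenever both points are within $c$ of $(x_0,\xi_0)$.

Since $(x_0,\xi_0)\in WF_\omega(O)$, there are $\lambda_k\to\infty$ and points $(y_k,\eta_k)$ in this neighbourhood with $|\mathcal T_{\lambda_k}O(y_k,\eta_k)|\ge e^{-c\lambda_k}$. Dividing, we obtain
$$|\mathcal T_{\lambda_k}u_Y(x,-\xi)|\le C\|Y\|e^{-c\lambda_k}\tag{5.2}$$
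for all $Y\in\mathcal A^m$ and all $(x,\xi)$ within $c$ of $(x_0,\xi_0)$. The next lemma contradicts this and completes the proof.

**5.3.** *The linear response reaches every large frequency.*

**Lemma 2.** *If $(x_0,\xi_0)\in N_X$, there are no constants $c,C>0$ and no sequence $\lambda_k\to\infty$ for which (5.2) holds.*

**Proof.** Assume (5.2). The idea is to perturb the flow at a frequency much lower than $\lambda$, which costs little in the analytic norm. Stable contraction then raises the frequency to $\lambda$.

*Step 1: choices independent of $\lambda$.* Non-periodic points are dense and $N_X$ is a continuous bundle. So we can choose $(x_*,\xi_*)\in N_X$ within $c/2$ of $(x_0,\xi_0)$, with $x_*$ non-periodic and $\kappa=1$ near $x_*$. Put $S(z)=\xi_*\cdot z$, so that $XS=0$ in the chart.

Take a smooth vector field $e_0$ with $dS(e_0)=2$ at $x_*$, and let $e=e_0^s$. This is a $\theta$-Hölder section of $E^s$, and $dS(e)=2$ at $x_*$.

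Choose $\sigma>0$ and a flow box $U$ containing $\{\varphi_tx_*:|t|\le4\sigma\}$, so small that on $U$ we have $\kappa=1$, $dS(e)>1$, and $(z,\xi_*)$ within $c$ of $(x_0,\xi_0)$. Let $\ell=\{\varphi_tx_*:|t|\le\sigma\}$. By invariance of $N_X$, the covector $dS$ belongs to $N_X$ at every point of $\ell$.

Fix a smooth non-zero $\chi_1\ge0$ supported in $|z^1-x_*^1|\le\sigma$, and set
$$b=\Big(\int\chi_1\Big)^2\Big/\int\chi_1^2,\qquad\delta=\frac c{8L}.$$
By stable contraction, there is $T>3\sigma$ such that
$$|d(S\circ\varphi_T)|<\delta\ \text{ on }\varphi_{-T}\ell,\qquad\int_T^\infty\sup_{\varphi_{-t}U}|dS(D\varphi_te)|\,dt\le\frac b2.\tag{5.3}$$

Finally let $\chi(z)=\chi_1(z^1)\chi_2(z')$, where $\chi_2\ge0$ is smooth and positive at $x_*'$. Take its support so small that:

- $\varphi_t(\operatorname{supp}\chi)\subset U$ for $|t|\le3\sigma$;
- $|d(S\circ\varphi_T)|\le\delta$ on $\varphi_{-T}(\operatorname{supp}\chi)$;
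- $\varphi_t(\operatorname{supp}\chi)\cap\operatorname{supp}\chi=\emptyset$ for $3\sigma\le|t|\le T$.

The last condition can be met because $x_*$ is not periodic. Constants below may depend on all these choices, but not on $\lambda$.

*Step 2: the test function and the perturbation.* Define
$$w(z)=\kappa(z)e^{i\lambda S(z)}\Big(\frac\lambda{2\pi}\Big)^{n/2}\int\chi(x)e^{-\lambda|z-x|^2/2}\,dx.$$
The Gaussian convolution equals $\chi+O(\lambda^{-1})$ in $C^1$. Therefore
$$\|w\|_\infty\le C,\qquad dw=i\lambda\chi e^{i\lambda S}dS+O(1).\tag{5.4}$$
Also, $w$ is a superposition of the wave packets appearing in (5.2). So, for $\lambda=\lambda_k$,
$$|u_Y(w)|\le C\lambda^{n/2}\|Y\|e^{-c\lambda}\qquad\text{for all }Y\in\mathcal A^m.\tag{5.5}$$

Put
$$W=(\chi e^{-i\lambda S})\circ\varphi_T,\qquad Z(x)=D\varphi_{-T}\,e(\varphi_Tx).$$
The field $Z$ is a $\theta$-Hölder section of $E^s$. Write $Z=\sum\zeta_jZ_j$, where the $\zeta_j$ are its components in $\mathbb R^m$. Mollify them at scale $\lambda^{-1/2}$, obtaining smooth functions with
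$$\|\zeta_j^\lambda-\zeta_j\|_\infty\le C\lambda^{-\theta/2},\qquad\|\zeta_j^\lambda\|_{C^l}\le C_l\lambda^{l/2}\quad(l\ge0).$$
Our perturbation is
$$Y=WZ^\lambda=\sum_jf_jZ_j,\qquad Z^\lambda=\sum_j\zeta_j^\lambda Z_j,\qquad f_j=W\zeta_j^\lambda.$$

*Step 3: upper bound.* The functions $f_j$ oscillate at frequency at most $\delta\lambda$. By A1.2, there are $\tilde f_j\in\mathcal A$ such that
$$\|\tilde f_j\|\le C\lambda^me^{4\delta L\lambda}=C\lambda^me^{c\lambda/2},\qquad\|\tilde f_j-f_j\|_{C^2(M)}\le C\lambda^{-2}.\tag{5.6}$$
Apply (5.5) to $\sum\tilde f_jZ_j$, and apply (2.5) to its difference from $Y$. This gives
$$u_Y(w)\to0\qquad\text{along }\lambda=\lambda_k.\tag{5.7}$$

*Step 4: the unstable term in (2.3) is $o(\lambda)$.* By (2.5),
$$g_Y=W\sum_j\big(\zeta_j^\lambda g_{Z_j}+Z_j^{cu}\zeta_j^\lambda\big)+(Z^\lambda)^{cu}W.$$
The first term is $O(\lambda^{1/2})$. Since $Z^{cu}=0$, we have $(Z^\lambda)^{cu}=O(\lambda^{-\theta/2})$. As $dW=O(\lambda)$, it follows that
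$$\|g_Y\|_\infty\le C\lambda^{1-\theta/2}.$$
Also $\|g_Y\|_{C^\theta}\le C\max_j\|f_j\|_{C^2}\le C\lambda^2$. For $0<\alpha<\theta$, interpolation gives
$$\|g_Y\|_{C^\alpha}\le C\lambda^{1-\theta/2+2\alpha/\theta},\qquad\|w\|_{C^\alpha}\le C\lambda^\alpha.$$
Choose $\alpha$ with $\alpha+2\alpha/\theta<\theta/2$. Then (2.4) gives $\Gamma(g_Y,w)=o(\lambda)$.

*Step 5: the stable term has order $\lambda$.* We have $Y^s=WZ+O(\lambda^{-\theta/2})$, where the error is a section of $E^s$. Use stable contraction, the invariance of $\mu$ under $\varphi_T$, and (5.4). We find
$$\int_0^\infty\mu\big(Y^s(w\circ\varphi_t)\big)\,dt=i\lambda\int_{-T}^\infty K_\lambda(t)\,dt+O(\lambda^{1-\theta/2}),$$
where
$$K_\lambda(t)=\mu\Big(\chi\cdot(\chi\circ\varphi_t)\,e^{i\lambda(S\circ\varphi_t-S)}\,dS(D\varphi_te)\Big).$$

For $|t|\le3\sigma$, the flow acts on $\operatorname{supp}\chi$ by translation in $z^1$. There $S\circ\varphi_t=S$ and $dS(D\varphi_te)=dS(e)>1$. By invariance, $\mu$ is locally the product of $dz^1$ with a transverse measure. Hence
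$$\int_{-3\sigma}^{3\sigma}K_\lambda(t)\,dt\ge\int_{-3\sigma}^{3\sigma}\mu(\chi\cdot\chi\circ\varphi_t)\,dt=b\,\mu(\chi^2).$$

For $3\sigma\le|t|\le T$, we have $K_\lambda(t)=0$.

For $t\ge T$, Cauchy–Schwarz gives $\mu(\chi\cdot\chi\circ\varphi_t)\le\mu(\chi^2)$. So (5.3) implies
$$\int_T^\infty|K_\lambda(t)|\,dt\le\tfrac b2\,\mu(\chi^2).$$

Combining these estimates with Step 4 in (2.3), we obtain
$$|u_Y(w)|\ge\tfrac b2\,\mu(\chi^2)\,\lambda-o(\lambda).$$
Since $\mu$ has full support, $\mu(\chi^2)>0$. This contradicts (5.7), and proves Lemma 2 and Theorem 3. ∎

## 6. Proof of the Corollary

**6.1.** *Part (a).* For an Anosov thermostat on a surface, $V\notin E^{cu}$ at every point [DP, Lemma 4.1]. By continuity, the same holds for the model of [ABF] at small $\varepsilon$. Since $E^{cu}$ has codimension one, no covector in $N_\varepsilon$ annihilates $V$.

Every covector pulled back by $(\varepsilon,z,v)\mapsto(\varepsilon,z)$ annihilates $V$. By Theorem 1 and (K1), the push-forward of $f\boldsymbol\mu$ is therefore an analytic function $D_f(\varepsilon,z)$. By weak continuity, $D_f(\varepsilon,\cdot)$ is the density of the projection of $f\mu_\varepsilon$ for every $\varepsilon$.

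Since $\Sigma$ is compact, $D_f$ extends holomorphically in $\varepsilon$, locally uniformly in $\varepsilon$ and uniformly in $z$. Thus $\mu_\varepsilon(gf)=\int g(z)D_f(\varepsilon,z)\,dz$ is analytic.

**6.2.** *Part (b).* Here $\dim E^s=1$. The field $\partial_\varepsilon X_\varepsilon=\langle E,iv\rangle V$ has a non-zero stable component wherever $\langle E,iv\rangle\ne0$.

A non-zero divergence-free field on $\Sigma$ is not a gradient. So, for $\varepsilon\ne0$, the entropy production is non-zero [DP, Theorem A]. Equivalently, $\mu_\varepsilon$ is not the SRB measure of the reversed flow [DP, §1].

If $\mu_\varepsilon$ had an absolutely continuous part, ergodicity would give a set of positive volume whose backward time averages converge to $\mu_\varepsilon$. It would then be the SRB measure of the reversed flow. So $\mu_\varepsilon$ is singular for every $\varepsilon\ne0$, and Theorem 2(b) applies. ∎

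## 7. Conclusion and outlook

The theorems of [ABF] and, for transitive flows, of [GJ] are the case $WF_\omega(O)=\emptyset$ of the implication (ii)⇒(i). We used the latter theorem as an input. The work [GJ] also describes the wave front sets of resonant states for a single flow, and Theorem 1 is a version with parameters for the SRB state.

The idea that singularities transverse to the unstable leaves are harmless for the response appears in [BKLu]. That paper proves differentiability for Heaviside observables of hyperbolic diffeomorphisms, and [Por] treats Dirac observables. Theorem 3 shows, for analytic flows, that microlocal transversality gives a convergent Taylor series and that no weaker condition does. We know of no earlier converse of this kind.

The authors of [BKLu] also suggest that their Hölder exponent for the response of Sobolev observables is optimal. Theorem 2 proves an analogous statement for flows, in the $C^r$ scale. Absolute continuity and continuous densities for projections of SRB measures were obtained for other systems in [BKLe] and [CK]. The Corollary gives densities that are analytic in both position and field.

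We have not treated proper attractors, nor Theorem 2(b) when $\dim E^s>1$. The radii of convergence obtained here are not explicit.

## Appendix A1. Two estimates

**A1.1.** *Uniformly analytic plaques.* This is classical; compare [Ll]. We recall the argument to make the uniformity in $a$ explicit.

Let $F=\varphi^a_{t_0}$. Take $t_0$ so large that $DF$ expands $E^u$ by at least $4\max(1,\|DF|_{E^s\oplus\mathbb RX_a}\|)$ at every point, for all $a$ near $a_0$. In analytic exponential charts at $x$ and $Fx$, the map $F$ extends holomorphically to a complex ball whose radius is independent of $x$ and $a$. On a smaller such ball, it is as $C^1$-close as we wish to its linear part.

Along a backward orbit, the graph transform [HPS] is a contraction on the 1-Lipschitz graphs through the origin over a fixed ball in $E^u\otimes\mathbb C$. It preserves holomorphic graphs, and uniform limits of these are holomorphic. So the local strong unstable manifolds are the real parts of holomorphic graphs of uniform size. The map $F^{-1}$ sends each graph into the next and contracts it by at least a factor $1/2$.

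Let $J$ be the Jacobian of $F$ along the leaves. Relative to the leaf volume, the conditional density on the plaque through $x$ is proportional to
$$\prod_{k\ge1}\frac{J(F^{-k}x)}{J(F^{-k}z)}.$$
The Jacobian is an analytic function of the point and the tangent plane. After a uniform shrinking of the graphs, the $k$-th factor is therefore holomorphic in $z$ and equal to $1+O(2^{-k})$. The product is holomorphic, uniformly bounded, and bounded below at real points.

The holomorphic inverse function theorem transfers these bounds to the chart of 3.2. There the plaques have small slope, so they cover $|z|<\rho/2$.

**A1.2.** *Proof of (5.6).* Extend $f_j$ to $\mathbb R^m$ by multiplying $f_j\circ\pi$ by a fixed cutoff, equal to 1 on $M$ and supported where $|d\pi|\le2$. The extension has the form
$$F_j=A_je^{-i\lambda S_T},\qquad S_T=S\circ\varphi_T\circ\pi.$$
The amplitude $A_j$ is supported in a fixed compact set, on which $|dS_T|\le2\delta$. Its derivatives of order $l$ are $O(\lambda^{l/2})$.

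For $|\eta|\ge4\delta\lambda$, the phase $\eta\cdot x+\lambda S_T(x)$ has gradient at least $|\eta|/2$, and its higher derivatives are $O(|\eta|)$. Each integration by parts in $\widehat F_j(\eta)$ gains a factor $O(\lambda^{1/2}/|\eta|)=O(|\eta|^{-1/2})$. Hence $|\widehat F_j(\eta)|\le C_l|\eta|^{-l}$ in this region, for every $l$.

Define the entire function
$$\tilde f_j(z)=(2\pi)^{-m}\int_{|\eta|\le4\delta\lambda}e^{i\eta\cdot z}\widehat F_j(\eta)\,d\eta.$$
Since $\widehat F_j$ is bounded, $|\tilde f_j(z)|\le C\lambda^me^{4\delta L\lambda}$ for $|z|<L$. The discarded frequencies contribute $O(\lambda^{-l})$ in $C^2(M)$, for every $l$. This proves (5.6).

## References

[ABF] A. Amaricci, F. Bonetto, P. Falco, *Analyticity of the SRB measure for a class of simple Anosov flows*, arXiv:nlin/0607004.

[BGM] F. Bonetto, G. Gentile, V. Mastropietro, *Electric fields on a surface of constant negative curvature*, Ergodic Theory Dynam. Systems **20** (2000), 681–696.

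[BKLe] F. Bonetto, A. Kupiainen, J. Lebowitz, *Absolute continuity of projected SRB measures of coupled Arnold cat map lattices*, Ergodic Theory Dynam. Systems **25** (2005), 59–88.

[BKLu] V. Baladi, T. Kuna, V. Lucarini, *Linear and fractional response for the SRB measure of smooth hyperbolic attractors and discontinuous observables*, Nonlinearity **30** (2017), 1204–1220.

[Bo] J. Bochnak, *Analytic functions in Banach spaces*, Studia Math. **35** (1970), 273–292.

[BR] R. Bowen, D. Ruelle, *The ergodic theory of Axiom A flows*, Invent. Math. **29** (1975), 181–202.

[CK] N. Chernov, A. Korepanov, *Spatial structure of Sinai–Ruelle–Bowen measures*, arXiv:1510.00532.

[Co] G. Contreras, *Regularity of topological and metric entropy of hyperbolic flows*, Math. Z. **210** (1992), 97–111.

[DP] N. S. Dairbekov, G. P. Paternain, *Entropy production in Gaussian thermostats*, Comm. Math. Phys. **269** (2007), 533–543.

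[GC] G. Gallavotti, E. G. D. Cohen, *Dynamical ensembles in nonequilibrium statistical mechanics*, Phys. Rev. Lett. **74** (1995), 2694–2697.

[GJ] Y. Guedes Bonthonneau, M. Jézéquel, *FBI transform in Gevrey classes and Anosov flows*, Astérisque; arXiv:2001.03610.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer (1990).

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. **583**, Springer (1977).

[Ll] R. de la Llave, *Analytic regularity of solutions of Livsic's cohomology equation and some applications to analytic conjugacy of hyperbolic dynamical systems*, Ergodic Theory Dynam. Systems **17** (1997), 649–662.

[Pol] M. Pollicott, *On the rate of mixing of Axiom A flows*, Invent. Math. **81** (1985), 413–426.

[Por] M. Porte, *Linear response for Dirac observables of Anosov diffeomorphisms*, arXiv:1710.06712.

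[Ru1] D. Ruelle, *Resonances for Axiom A flows*, J. Differential Geom. **25** (1987), 99–116.

[Ru2] D. Ruelle, *Differentiation of SRB states for hyperbolic flows*, Ergodic Theory Dynam. Systems **28** (2008), 613–631; arXiv:math/0408097.

[Si] J. Siciak, *A characterization of analytic functions of $n$ real variables*, Studia Math. **35** (1970), 293–297.

[Sj] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque **95** (1982).

[W] M. P. Wojtkowski, *Weyl manifolds and Gaussian thermostats*, Proc. ICM Beijing (2002); arXiv:math/0304461.
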